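\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal coupling without L\'evy area]{An optimal coupling for the Milstein scheme without L\'evy area}
\author{Claude}
\date{Autonomous unpublished manuscript}

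\begin{abstract}
For a multi-dimensional diffusion with non-commuting noise, the Milstein scheme without L\'evy area has strong order $1/2$. We construct an explicit transformation of the Brownian increments under which the schemes with $n$ and $2n$ steps stay within $n^{-3/4}\sqrt{\log n}$ of each other on the whole grid. The transformation is a product of plane rotations. It preserves the Wiener measure, does not depend on the coefficients and costs $O(n)$ operations. No ellipticity or H\"ormander condition is needed. We also prove that no coupling does better, not even by a logarithm, when a Lie bracket of the diffusion fields leaves their span. This gives the exact pathwise Wasserstein rate of the scheme and of the Wong--Zakai approximation. For the solution taken together with its driving noise, this is the rate of every equation whose noise fails to commute along the solution. As an application we obtain a multilevel Monte Carlo estimator with variance rate $3/2$ for Lipschitz payoffs, and its central limit theorem.
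\end{abstract}
\maketitle

\section{Introduction}

The cost of the multilevel Monte Carlo (MLMC) method of Giles \cite{Gil} is governed by the distance between two consecutive discretizations of the underlying diffusion. When the noise does not commute, this distance is large. Clark and Cameron \cite{CC} showed that $n$ Brownian increments in general determine the solution only up to an error of order $n^{-1/2}$, the missing information being the L\'evy areas. Giles and Szpruch \cite{GS} got round this obstacle by averaging the Milstein scheme without L\'evy area with a copy in which the fine increments are swapped. Ben Alaya, Kebaier and Ngo \cite{BKN} extended the construction to permutations of $m$ increments, identified the limit of the errors and proved a central limit theorem for $\mathcal C^2$ payoffs. Their results show that the two antithetic paths remain at distance $n^{-1/2}$ from each other. Only their average is closer to the coarse path, which is why these works deal with smooth or piecewise smooth payoffs.

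The multilevel identity only requires each level to have the correct law, and a permutation is just one way of preserving that law. One may therefore ask how close two levels can be brought by an arbitrary coupling, and whether the best coupling can be computed. The first question amounts to finding the pathwise Wasserstein rate of the scheme, which is also its worst weak error over Lipschitz path functionals.

The known answers need a non-degenerate equation or a different scheme. For elliptic equations, Cruzeiro, Malliavin and Thalmaier \cite{CMT} reached order one with a modified Milstein scheme by rotating the Brownian motion, and Davie \cite{Dav1} proved order one for the scheme considered here. For a particular degenerate planar equation, Alnafisah \cite{Aln} obtained $n^{-3/4}\sqrt{\log n}$ by switching between Davie's coupling and the synchronous one. The scalar Euler scheme is treated by Alfonsi, Jourdain and Kohatsu-Higa \cite{AJK} and by Cl\'ement and Gloter \cite{CG}. Other works enlarge the scheme. Davie \cite{Dav2} and Flint and Lyons \cite{FL} add Gaussian substitutes for the areas and reach order one, or nearly one, through couplings of Koml\'os--Major--Tusn\'ady type. The coupling in \cite{FL} does not depend on the coefficients, and both papers give lower bounds of order $n^{-1}\log n$ for their schemes. Giles and Szpruch \cite{GS2} reach strong order $3/4$ by approximating the areas on a finer grid. For the plain scheme without L\'evy area and a general equation, we know of no pathwise rate better than $1/2$.

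In this paper we answer both questions. Write $X^n(W)$ for the scheme with $n$ steps driven by $W$. We construct a map $\Phi_n$ which preserves the Wiener measure, is computed in $O(n)$ operations and satisfies
\begin{equation}\label{eq:intro}
\Big\|\max_{0\le k\le n}\big|X^{2n}_{k/n}(W)-X^n_{k/n}(\Phi_nW)\big|\Big\|_p\le C_p\,n^{-3/4}\sqrt{\log n}
\end{equation}
for every equation with regular coefficients (Theorem \ref{thm:up}). The same map serves for all equations, and composing such maps couples $X^n$ to the exact solution at the same rate. Theorem \ref{thm:low} shows that, when a bracket leaves the span of the diffusion fields, this rate is optimal among all couplings, including those which depend on the coefficients. Thus $3/4$ takes the place of the Clark--Cameron exponent $1/2$ once the coupling is free.

Here is the origin of the exponent. Let $h=1/n$. Over a time window of length $\tau$, the omitted areas add up to about $\sqrt{h\tau}$. On this window the Brownian polygon has length about $\tau/\sqrt h$, so it can recover that area by moving sideways by $h/\sqrt\tau$. The two quantities balance at $\tau=\sqrt h$, where both equal $h^{3/4}$. The difficulty is to make this move without changing the law of the polygon. A rotation can do so only at the price of a new area defect, carried by the next dyadic level. We therefore repeat the operation through all levels, with growing windows and shrinking angles. The use of rotations is inspired by \cite{CMT} and the dyadic organization by \cite{KMT,Dav2}.

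Section 2 fixes the notation and states some standard estimates. Section 3 defines $\Phi_n$ and presents the main results with their consequences. Section 4 contains the error analysis behind \eqref{eq:intro}, and Section 5 the lower bound. The standard estimates are proved in Appendix \ref{app}.

\section{General framework}
\subsection{Milstein scheme without L\'evy area}
Let $W$ be a $q$-dimensional Brownian motion with natural filtration $(\F_t)$, and let $X$ solve
\begin{equation}\label{eq:sde}
X_t=x_0+\int_0^tf(X_s)\,ds+\sum_{l=1}^q\int_0^tg_l(X_s)\,dW^l_s,\qquad x_0\in\R^d.
\end{equation}
We write $g$ for the matrix with columns $g_1,\dots,g_q$ and set
\[
\Gamma_{lm}=\nabla g_m\,g_l,\qquad B_{lm}=\Gamma_{lm}-\Gamma_{ml}=[g_l,g_m],\qquad f^\circ=f-\tfrac12\sum_l\Gamma_{ll}.
\]
For $n\ge2$, put $h=1/n$, $t_k=kh$ and $\Delta_kW=W_{t_{k+1}}-W_{t_k}$. The scheme of \cite{GS,BKN} is defined by $X^n_0=x_0$ and $X^n_t=\Psi_{t-t_k}(X^n_{t_k},W_t-W_{t_k})$ for $t\in[t_k,t_{k+1}]$, where
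\begin{equation}\label{eq:scheme}
\Psi_s(x,y)=x+sf^\circ(x)+g(x)y+\tfrac12\sum_{l,m}\Gamma_{lm}(x)\,y^ly^m .
\end{equation}

\noindent\textbf{Notations.}
\begin{itemize}
\item Let $L=\lceil\log_2n\rceil$ and $T=2^Lh\in[1,2)$. All processes are run up to time $T$, which is the same for $n$ and $2n$. The $t_k$ are called \emph{grid times}. In a maximum, $t$ ranges over grid times, and in a supremum over all times.
\item For $0\le r\le L$, let $s_r=2^rh$. The \emph{blocks of level $r$} are the intervals $[ks_r,(k+1)s_r]$ contained in $[0,T]$. For a block $I=[u,v]$ with midpoint $o$, set
\[
z_I=\frac{W_v-W_u}{\sqrt{v-u}},\qquad \xi_I=\frac{(W_o-W_u)-(W_v-W_o)}{\sqrt{v-u}} .
\]
For $I=[t_k,t_{k+1}]$ we write $z_k$ and $\xi_k$. The $\xi_I$ are Haar coefficients of $W$. They are independent standard Gaussian vectors, independent of $W_T$ and of the Haar coefficients on finer scales. Increasing $\xi_I$ by $\theta$, with all these other coordinates fixed, adds to $W$ the tent function on $I$ of height $\theta\sqrt{v-u}/2$.
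\item We write $Z=\cO(a)$ if, for every $p<\infty$, we have $\|Z\|_p\le C_pa$ for all large $n$, uniformly in the levels, blocks, times and angles on which $Z$ depends. These bounds multiply, by H\"older's inequality. Bounding a maximum by an $\ell^p$ norm gives the following rule.
\begin{equation}\label{eq:max}
\text{A maximum of $K$ variables that are $\cO(a)$ is $\cO(aK^\gamma)$ for every $\gamma>0$.}
\end{equation}
\item A variable $\rho$ attached to an interval $[a,b]$ of length $\delta$ is \emph{$\eps$-negligible} if it is $\F_b$-measurable, $\rho=\cO(\eps\sqrt\delta)$ and $\E(\rho\,|\,\F_a)=\cO(\eps\delta)$.
\item For two processes $Y$ and $Y'$, $\cW_{p,n}(Y,Y')$ is the infimum of $\|\max_{0\le k\le n}|Y_{t_k}-Y'_{t_k}|\|_p$ over all couplings of their laws.
\end{itemize}

\subsection{Settings and some standard results}
The first assumption is in force throughout. It is weaker than the one made in \cite{BKN}.

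\begin{assumption}[\textbf H]
The functions $f$, $g_l$ and $\Gamma_{lm}$ are of class $\mathcal C^2$, with bounded first and second derivatives.
\end{assumption}

The second one is used for lower bounds only.

\begin{assumption}[\textbf N]
There are $t_*\in[0,1)$ and a point $x_*$ in the support of the law of $X_{t_*}$ such that $g$ has constant rank near $x_*$ and some bracket $B_{lm}(x_*)$ lies outside the range of $g(x_*)$.
\end{assumption}

For instance, (\textbf N) holds for $X=(W^1,W^2,\int W^1dW^2)$.

We shall interpolate between $X^{2n}$ and $X^n$ with the following schemes. Let $\cS$ be a set of ordered pairs $(l,m)$ with $l\ne m$. For grid times $a\le t$, denote by $\cX^\cS_{a,t}(x)=\cX^\cS_{a,t}(x;W)$ the value at time $t$ of the recursion
\begin{equation}\label{eq:S}
y_a=x,\qquad y_{t_{k+1}}=\Psi_h(y_{t_k},\sqrt h\,z_k)+\frac h4\sum_{(l,m)\in\cS}B_{lm}(y_{t_k})\,\xi^l_kz^m_k .
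\end{equation}
In particular $X^n_t=\cX^\emptyset_{0,t}(x_0)$. We write $\cS_*$ for the set of all pairs with $l\neq m$, and omit $\cS$ from the notation when it is fixed. The next three lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:stab}
Let $u_0<\dots<u_K$ be spaced by $\delta$, with $K\delta\le2$, and let $p\ge2$. Let $E_k$ be $\F_{u_k}$-measurable, with $E_0=0$ and
\[
\|E_{k+1}-E_k\|_p\le C\sqrt\delta\,(\|E_k\|_p+\eps),\qquad \|\E(E_{k+1}-E_k\,|\,\F_{u_k})\|_p\le C\delta\,(\|E_k\|_p+\eps).
\]
Then $\|\max_k|E_k|\|_p\le C'\eps\sqrt{K\delta}$. In particular, the partial sums of $\eps$-negligible variables attached to the intervals $[u_k,u_{k+1}]$ have maximum $\cO(\eps\sqrt{K\delta})$, and their total is $\eps$-negligible on $[u_0,u_K]$.
\end{lemma}

\begin{lemma}\label{lem:flow}
Let $a<b$ be grid times and $\delta=b-a$.
\begin{enumerate}[\rm(i)]
\item For $x\in\R^d$, the process $U_t=\cX_{a,t}(x)-x$ satisfies
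\[
\big\|\max_{a\le t\le b}|U_t|\big\|_p\le C_p(1+|x|)\sqrt\delta,\qquad|\E U_b|\le C(1+|x|)\delta .
\]
The same holds for $\cX_{a,t}(x)-\cX_{a,t}(x')-(x-x')$, with $|x-x'|$ in place of $1+|x|$.
\item Let $x=\cO(1)$ be $\F_a$-measurable, let $y_u=\cX_{a,u}(x)$, and let $J_{t,u}$ be the Jacobian matrix of $\cX_{u,t}$ at $y_u$. For a grid time $u\in[a,b]$ and $\psi\in\{g_l,\Gamma_{lm},B_{lm}\}$,
\begin{gather*}
\max_{u\le t\le b}|J_{t,u}-\Id|=\cO(\sqrt\delta),\qquad J_{b,u}=\Id+\sum_l\nabla g_l(x)(W^l_b-W^l_u)+\cO(\delta),\\
\psi(y_u)=\psi(x)+\nabla\psi(x)g(x)(W_u-W_a)+\cO(\delta).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:step}
Let $\tilde X$ be $X$ or $X^{2n}$. Then
\begin{equation}\label{eq:step}
\tilde X_{t_{k+1}}=\Psi_h(\tilde X_{t_k},\Delta_kW)+\sum_{l<m}B_{lm}(\tilde X_{t_k})A^{lm}_k+\rho_k,
\end{equation}
where $\rho_k$ is $h$-negligible and, respectively,
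\[
A^{lm}_k=\frac12\int_{t_k}^{t_{k+1}}\!\big((W^l_t-W^l_{t_k})\,dW^m_t-(W^m_t-W^m_{t_k})\,dW^l_t\big),\qquad A^{lm}_k=\frac h4(\xi^l_kz^m_k-\xi^m_kz^l_k).
\]
Moreover, each of the processes $Y=X,\ X^n,\ X^{2n}$ satisfies
\begin{equation}\label{eq:inside}
\sup_{t_k\le t\le t_{k+1}}|Y_t-Y_{t_k}-g(Y_{t_k})(W_t-W_{t_k})|=\cO(h).
\end{equation}
\end{lemma}

Lemmas \ref{lem:stab} and \ref{lem:flow}(i) show that an adapted process which starts at $x_0$ and satisfies \eqref{eq:S} up to $\eps$-negligible terms stays within $\cO(\eps)$ of $\cX^\cS_{0,t}(x_0)$, uniformly on the grid. With Lemma \ref{lem:step}, this gives
\begin{equation}\label{eq:known}
\max_t|X^{2n}_t-\cX^{\cS_*}_{0,t}(x_0)|=\cO(h),\qquad\sup_t|X_t-X^n_t|=\cO(\sqrt h).
\end{equation}

\section{Main results}

\noindent\textbf{The rotated increments.} Set $\beta_0=0$ and $\beta_r=(2^{r+1}/\pi)^{1/2}$ for $r\ge1$. The plane vectors
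\[
v_r=\Big(\sqrt{1+\beta_r^2},\ \beta_{r+1}\Big),\qquad\hat v_r=\Big(\beta_r,\ \sqrt{1+\beta_{r+1}^2}\Big)
\]
have the same length. Let $\vartheta_r\in(0,\pi/2)$ be the angle of the rotation which maps $v_r$ to $\hat v_r$. Since $|\hat v_r-v_r|\le C2^{-r/2}$ and $|v_r|\ge2^{r/2}$, we have $\vartheta_r\le C2^{-r}$.

Fix two components $i\ne j$ and a level $0\le r<L$. The \emph{stage} $(i,j,r)$ transforms $W$ into a path $\hat W$ as follows. Its \emph{windows} are the blocks of level $\lceil(L+r)/2\rceil\ge r+1$. Their length $\tau_r$ satisfies
\begin{equation}\label{eq:tau}
s_r\le\tau_r^2\le4s_r .
\end{equation}
Give each block the weight $\phi_I=z^j_I$ if it has level $0$, and $\phi_I=\operatorname{sgn}(z^j_I)$ otherwise. For a window $w$ and $r'\in\{r,r+1\}$, set
\[
\nu^{r'}_w=\Big(\sum_I\phi_I^2\Big)^{1/2},\qquad\zeta^{r'}_w=\frac1{\nu^{r'}_w}\sum_I\phi_I\,\xi^i_I,
\]
where the sums run over the blocks of level $r'$ contained in $w$. Let $(\hat\zeta^r_w,\hat\zeta^{r+1}_w)$ be the image of $(\zeta^r_w,\zeta^{r+1}_w)$ under the rotation of angle $\vartheta_r$. For the same blocks, replace $\xi^i_I$ by
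\begin{equation}\label{eq:rot}
\hat\xi^i_I=\xi^i_I+\frac{\phi_I}{\nu^{r'}_w}\big(\hat\zeta^{r'}_w-\zeta^{r'}_w\big),
\end{equation}
and keep all other coordinates of $W$.

The map $\Phi^{ij}$ applies the stages $(i,j,0),\dots,(i,j,L-1)$ in this order. The map $\Phi_n$ applies the $\Phi^{ij}$, $i\ne j$, in lexicographic order. Each stage acts on the output of the preceding one.

\begin{lemma}\label{lem:law}
Each stage preserves the Wiener measure, and still does so if $\vartheta_r$ is replaced by any other angle. The increments of $W$ and of $\hat W$ on a window determine each other. The increments of $\Phi_nW$ with step $h$ are computed from those of $W$ with step $h/2$ in $O(q^2n)$ operations.
\end{lemma}
\begin{proof}
Condition on the components $W^l$, $l\ne i$, which the stage does not change. The vectors $(\phi_I/\nu^{r'}_w)_I$ are then fixed, and they are orthonormal because their supports are disjoint. So \eqref{eq:rot} is an orthogonal transformation of the standard Gaussian vector $(\xi^i_I)_I$, acting separately in each window.

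The two halves of a block $I$ have normalized increments $(z_I\pm\xi_I)/\sqrt2$. Hence one passes between the increments and the families $(z_I)$, $(\xi_I)$ in $O(n)$ operations per component. Finally, the stage $(i,j,r)$ involves $O(2^{L-r})$ coefficients.
\end{proof}

\subsection{Convergence of order $3/4$}
Let $\Theta_n=\Phi_n\circ\Phi_{2n}\circ\dots\circ\Phi_{2^{J-1}n}$ with $J=\lceil L/2\rceil$. This map also preserves the Wiener measure and does not depend on the equation.

\begin{theorem}\label{thm:up}
Assume {\rm(\textbf H)}, and let $D_t$ be either of
\[
|X^{2n}_t(W)-X^n_t(\Phi_nW)|,\qquad|X_t(W)-X^n_t(\Theta_nW)| .
\]
For every $p\ge1$ there is $C_p$ such that, for all $n\ge2$,
\[
\max_k\|D_{t_k}\|_p\le\frac{C_p}{n^{3/4}},\qquad
\big\|\max_kD_{t_k}\big\|_p\le\frac{C_p\sqrt{\log n}}{n^{3/4}},\qquad
\big\|\sup_tD_t\big\|_p\le\frac{C_p\log n}{n^{3/4}} .
\]
\end{theorem}
\begin{proof}
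All processes involved have bounded moments, so we may assume that $n$ is large. By \eqref{eq:known}, we may replace $X^{2n}$ on the grid by $\cX^{\cS_*}_{0,t}(x_0)$. We then remove the pairs from $\cS_*$ one at a time by Proposition \ref{prop:pair}. It applies each time because, by Lemma \ref{lem:law}, the current path is a Brownian motion. This proves the first two bounds for the first choice of $D$. It also shows that $\hat W=\Phi_nW$ satisfies $\sup_t|\hat W_t-W_t|=\cO(h^{3/4}L)$.

By \eqref{eq:inside} and \eqref{eq:max},
\[
\sup_tD_t\le C\big(1+\sup_t|W_t|\big)\max_kD_{t_k}+C\big(1+\max_k|X^n_{t_k}(\hat W)|\big)\sup_t|\hat W_t-W_t|+\cO(h^{3/4}),
\]
which gives the third bound.

For the second choice of $D$, add up the bounds just proved for $n,2n,\dots,2^{J-1}n$. They decrease geometrically, so their sum has the order of the first one. The remaining error $\sup_t|X_t(W)-X^{2^Jn}_t(W)|$ is $\cO(n^{-3/4})$ by \eqref{eq:known}, since $2^J\ge\sqrt n$.
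\end{proof}

This does not contradict \cite{CC}: the $n$ increments of $\Theta_nW$ are functions of about $n^{3/2}$ increments of $W$.

\subsection{Optimality}
\begin{theorem}\label{thm:low}
Assume {\rm(\textbf H)} and {\rm(\textbf N)}, and let $\tilde X$ be $X$ or $X^{2n}$. There is $c>0$ such that, for all large $n$ and every coupling of the laws of $\tilde X$ and $X^n$,
\[
\PP\Big(\max_{0\le k\le n}|\tilde X_{t_k}-X^n_{t_k}|\ge c\,n^{-3/4}\sqrt{\log n}\Big)\ge c,\qquad\max_{0\le k\le n}\|\tilde X_{t_k}-X^n_{t_k}\|_2\ge c\,n^{-3/4}.
\]
\end{theorem}

The proof is given in Section \ref{sec:low}. Below, $\asymp$ means that the ratio stays between two positive constants for large $n$.

\begin{corollary}\label{cor:W}
Assume {\rm(\textbf H)} and let $p\ge1$.
\begin{enumerate}[\rm(i)]
\item We always have $\cW_{p,n}(X,X^n)\le C_p\,n^{-3/4}\sqrt{\log n}$. Under {\rm(\textbf N)},
\[
\cW_{p,n}(X,X^n)\asymp\cW_{p,n}(X^{2n},X^n)\asymp n^{-3/4}\sqrt{\log n}.
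\]
\item If $B_{lm}(X_t)=0$ a.s.\ for all $l,m$ and $t<1$, then $\cW_{p,n}\big((X,W),(X^n,W)\big)\le C_p/n$. In all other cases,
\[
\cW_{p,n}\big((X,W),(X^n,W)\big)\asymp n^{-3/4}\sqrt{\log n}.
\]
\item Suppose that $f$ and $g$ are smooth and bounded, with bounded derivatives. Then {\rm(i)} and {\rm(ii)} also hold for the Wong--Zakai approximation, that is, the solution of $\dot Y=f^\circ(Y)+g(Y)\dot W^{(n)}$, $Y_0=x_0$, where $W^{(n)}$ is the linear interpolation of $W$ on the grid.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) combines Theorems \ref{thm:up} and \ref{thm:low}.

In the first case of (ii), the area term in \eqref{eq:step} vanishes up to time $1$, so the synchronous coupling has error $\cO(h)$. In the other case, note that $(X,W)$ solves an equation satisfying (\textbf H), whose scheme is $(X^n,W)$. Its diffusion fields are $(g_l,e_l)$, with $(e_l)$ the canonical basis of $\R^q$. They have constant rank $q$, and their brackets $(B_{lm},0)$ lie in their span only where they vanish. So (\textbf N) holds and (i) applies.

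For (iii), one step of $Y$ is the time-one flow of the field $hf^\circ+g\,\Delta_kW$. By Taylor's formula, it differs from $\Psi_h(\cdot,\Delta_kW)$ by terms of size $\cO(h^{3/2})$ that are odd in $\Delta_kW$, plus $\cO(h^2)$. The difference is $h$-negligible, so $\max_t|Y_t-X^n_t|=\cO(h)$.
\end{proof}

\begin{remark}
By Kantorovich duality, $\cW_{1,n}(X,X^n)$ is the largest weak error over the $1$-Lipschitz functionals of the grid values. Some assumption like (\textbf N) is needed in (i), because the rate is $1/n$ for elliptic equations \cite{Dav1}. For the supremum over all times, our bounds determine the exponent $3/4$ but leave a factor $\sqrt{\log n}$ between the two sides.
\end{remark}

\subsection{Central limit theorem and time complexity}
Let $\varphi$ be a function of the values of a path at multiples of $2^{-\ell_0}$ in $[0,1]$, where $\ell_0\ge1$. We only assume that $\varphi$ is Lipschitz for the maximum norm. Set $P_{\ell_0}=\varphi(X^{2^{\ell_0}})$ and
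\[
P_\ell=\varphi\big(X^{2^\ell}(W)\big)-\varphi\big(X^{2^{\ell-1}}(\Phi_{2^{\ell-1}}W)\big),\qquad\ell>\ell_0 .
\]
For a large integer $M$, let $L_M=\lceil\frac34\log_2M\rceil$ and $N_\ell=\lceil M2^{-5\ell/4}\rceil$. With independent copies $P_{\ell,k}$ of the $P_\ell$, define
\[
\hat Q_M=\sum_{\ell=\ell_0}^{L_M}\frac1{N_\ell}\sum_{k=1}^{N_\ell}P_{\ell,k}.
\]

\begin{corollary}
Under {\rm(\textbf H)} we have $\operatorname{Var}P_\ell\le C\ell\,2^{-3\ell/2}$. The estimator $\hat Q_M$ costs $O(M)$ operations, its mean square error is $O(1/M)$, and
\[
\sqrt M\big(\hat Q_M-\E\varphi(X)\big)\Rightarrow\mathcal N(0,\mathcal V),\qquad\mathcal V=\sum_{\ell\ge\ell_0}2^{5\ell/4}\operatorname{Var}P_\ell<\infty .
\]
\end{corollary}
\begin{proof}
The variance bound follows from Theorem \ref{thm:up}. By Lemma \ref{lem:law}, the cost is at most $C\sum_\ell N_\ell2^\ell=O(M)$ and the expectations telescope exactly. The bias is therefore $O(2^{-3L_M/4}\sqrt{L_M})=o(M^{-1/2})$. Level $\ell$ contributes at most $C\ell2^{-\ell/4}$ to the variance of $\sqrt M\hat Q_M$. So the high levels are small in $L^2$ uniformly in $M$, and the classical central limit theorem applies to any finite number of levels.
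\end{proof}

The passage from a variance bound to a central limit theorem is standard, see e.g.\ \cite{GLP}. For comparison, the variance rate close to $3/2$ in \cite{GS} requires a piecewise smooth payoff and a bound on the probability of ending near its kinks.

\section{Expanding analysis of the rotated scheme}

In this section we fix $\cS$ and a pair $(i,j)\notin\cS$ with $i\ne j$. We write $\cX=\cX^\cS$ and $B=B_{ij}$. Our goal is the following result.

\begin{proposition}\label{prop:pair}
Let $D_t=|\cX^{\cS\cup\{(i,j)\}}_{0,t}(x_0;W)-\cX^\cS_{0,t}(x_0;\Phi^{ij}W)|$ for grid times $t$. Then
\[
D_t=\cO(h^{3/4}),\qquad\max_tD_t=\cO(h^{3/4}\sqrt L),\qquad\sup_t|(\Phi^{ij}W)_t-W_t|=\cO(h^{3/4}L).
\]
\end{proposition}

\subsection{The intermediate schemes}
For $0\le r\le L$ and a block $I$ of level $r$, set
\[
\mu_r=\frac{\sqrt h}4\beta_r,\qquad c_r=\frac{\sqrt h}4\Big(\sqrt{1+\beta_r^2}-\beta_r\Big),\qquad m_I=c_r\sqrt{s_r}\,\phi_I\xi^i_I .
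\]
We have $c_r\sqrt{s_r}\le Ch$. So for $I=[u,v]$ the variable $m_I$ is $\cO(h)$, centered and independent of $\F_u$. Define $Y^{(r)}=Y^{(r)}(W)$ on the grid by $Y^{(r)}_0=x_0$ and, on each block $I=[u,v]$ of level $r$,
\[
Y^{(r)}_t=\cX_{u,t}(Y^{(r)}_u)\quad(u\le t<v),\qquad Y^{(r)}_v=\cX_{u,v}(Y^{(r)}_u)+B(Y^{(r)}_u)\,m_I .
\]
By Lemmas \ref{lem:stab} and \ref{lem:flow}(i), the maximum of $|Y^{(r)}|$ over the endpoints of these blocks is $\cO(1)$. Since $c_0\sqrt{s_0}=h/4$, and since there is a single block of level $L$,
\begin{equation}\label{eq:ends}
Y^{(0)}_t=\cX^{\cS\cup\{(i,j)\}}_{0,t}(x_0),\qquad\max_t|Y^{(L)}_t-\cX_{0,t}(x_0)|=\cO(h).
\end{equation}
We will show that the stage $(i,j,r)$ turns $Y^{(r)}$ into $Y^{(r+1)}$, up to a small error. The angle was chosen for this purpose. Rotations preserve scalar products, so in each window
\begin{equation}\label{eq:balance}
\mu_r\hat\zeta^r+(\mu_{r+1}+c_{r+1})\hat\zeta^{r+1}=(\mu_r+c_r)\zeta^r+\mu_{r+1}\zeta^{r+1}.
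\end{equation}

From now on $r<L$ is fixed, $w=[a,b]$ is a window of the stage $(i,j,r)$, and
\[
\tau=\tau_r,\qquad\eps=\eps_r=h/\sqrt{\tau_r}\le h^{3/4}2^{-r/4}.
\]
The letter $r'$ stands for $r$ or $r+1$. We put $s=s_{r'}$ and $\nu=\nu^{r'}_w$, and ``block'' means a block of level $r'$ in $w$. By \eqref{eq:tau}, $s$ is comparable to $\tau^2$, there are at most $4/\tau$ blocks, and
\begin{equation}\label{eq:sizes}
\vartheta_r\le Ch/\tau^2,\qquad c_{r'}\sqrt\tau\le C\eps,\qquad\big(\nu\sqrt{s/\tau}\big)^{\pm1}=1+\cO(\sqrt\tau).
\end{equation}
For the last estimate, note that $\nu^2=\tau/s$ if $r'\ge1$. If $r'=0$, then $\nu^2$ is a chi-square variable with $\tau/h\ge\sqrt n$ degrees of freedom. Given the components $W^l$, $l\neq i$, each $\zeta^{r'}_w$ is standard Gaussian.

\subsection{Expansion of $Y^{(r')}$ on a window}
Let $M_w=\max_u|\sum_{I\subset[a,u]}m_I|$, where $u$ ranges over the endpoints of the blocks.

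\begin{lemma}\label{lem:kicks}
We have $M_w=\cO(\eps)$ and $\max_wM_w=\cO(\eps\sqrt L)$. The process $Y=Y^{(r')}$ satisfies
\begin{gather}
Y_b=\cX_{a,b}(Y_a)+c_{r'}\sqrt\tau\,\zeta^{r'}_wB(Y_a)+\rho_w,\label{eq:k1}\\
\max_{t\in w}|Y_t-\cX_{a,t}(Y_a)|\le|B(Y_a)|M_w+\cO(\eps\sqrt\tau),\label{eq:k2}
\end{gather}
where $\rho_w$ is $\eps$-negligible on $w$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:stab} gives $M_w=\cO(h\sqrt{\tau/s})=\cO(\eps)$. Given $W^j$, the variable $\max_wM_w$ is the largest absolute value of at most $2^L$ centered Gaussian variables, with standard deviations at most $c_{r'}\sqrt s\max_w\nu^{r'}_w$. This quantity is $\cO(\eps)$ by \eqref{eq:sizes} and \eqref{eq:max}. Hence $\max_wM_w=\cO(\eps\sqrt L)$.

Put $E_t=Y_t-\cX_{a,t}(Y_a)$. For a block $I=[u,v]$ we have $E_v=E_u+Z_I+B(Y_u)m_I$, where
\[
Z_I=\cX_{u,v}(Y_u)-\cX_{u,v}(Y_u-E_u)-E_u .
\]
By Lemma \ref{lem:flow}(i), we can apply Lemma \ref{lem:stab} on $w$, with $h/\sqrt s$ in the role of $\eps$. It yields $\max_u|E_u|=\cO(\eps)$. Consequently $Z_I$ is $\eps$-negligible on $I$, and $Y_u-Y_a=\cO(\sqrt\tau)$. The term $(B(Y_u)-B(Y_a))m_I$ is then conditionally centered and of size $\cO(h\sqrt\tau)=\cO(\eps\sqrt s)$, so it is $\eps$-negligible too. A second use of Lemma \ref{lem:stab} shows that
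\[
E_u-B(Y_a)\sum_{I\subset[a,u]}m_I
\]
has maximum $\cO(\eps\sqrt\tau)$ over $u$, and is $\eps$-negligible on $w$ for $u=b$.

Now $\sum_{I\subset w}m_I=c_{r'}\sqrt s\,\nu\,\zeta^{r'}_w$. By \eqref{eq:sizes}, this differs from $c_{r'}\sqrt\tau\,\zeta^{r'}_w$ by a centered variable of size $\cO(\eps\sqrt\tau)$. This proves \eqref{eq:k1}.

Inside a block, Lemma \ref{lem:flow}(i) gives $\max_{u\le t<v}|E_t-E_u|=\cO(\eps\sqrt s)=\cO(\eps\tau)$. By \eqref{eq:max}, the maximum of these terms over the blocks is $\cO(\eps\sqrt\tau)$, and \eqref{eq:k2} follows.
\end{proof}

\subsection{Expansion of the derivatives with respect to the noise}
Let $\partial_I$ denote the derivative with respect to $\xi^i_I$. The next lemma shows that the main effect of $\xi_I^i$ at the end of the block is a displacement along the brackets.

\begin{lemma}\label{lem:block}
Let $I=[u,v]$ be a block and let $x=\cO(1)$ be $\F_u$-measurable. Then
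\begin{equation}\label{eq:b1}
\partial_I\cX_{u,v}(x)=s\sum_{l\ne i}B_{il}(x)\,\eta^l_I+\cO(s^{3/2}).
\end{equation}
Here $\eta^l_I$ is a linear function of the increments of $W^l$ on $I$, the same for all blocks. It has bounded variance, and
\begin{equation}\label{eq:b2}
\sqrt s\;\E(\phi_I\eta^l_I)=\mu_{r'}\mathbf 1_{l=j}.
\end{equation}
If $r'\ge1$, we also have $\max_{t\in I}|\partial_I\cX_{u,t}(x)|\le\sqrt s\,|g_i(x)|+\cO(s)$.
\end{lemma}
\begin{proof}
If $r'=0$, then \eqref{eq:S} gives \eqref{eq:b1} exactly, with $\eta^l_I=\frac14z^l_I\mathbf 1_{(i,l)\in\cS}$. We have $\eta^j_I=0$ because $(i,j)\notin\cS$, and $\eta^l_I$ is independent of $\phi_I$ for $l\neq j$. This proves \eqref{eq:b2}.

Let $r'\ge1$. Put $\sigma_k=1$ for the steps in the first half of $I$ and $\sigma_k=-1$ for those in the second half. Then $\partial_Iz^i_k=\sigma_k\sqrt{h/s}$ for these steps, and $\partial_I\xi_k=0$. With $y_t=\cX_{u,t}(x)$, the chain rule gives
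\[
\partial_I\cX_{u,t}(x)=\frac h{\sqrt s}\sum_{u\le t_k<t}\sigma_kJ_{t,t_{k+1}}G_k(y_{t_k}),
\]
where
\[
G_k=g_i+\frac12\sum_l(\Gamma_{il}+\Gamma_{li})\Delta_kW^l-\frac{\sqrt h}4\sum_{l:(l,i)\in\cS}B_{il}\,\xi^l_k .
\]
By Lemma \ref{lem:flow}(ii), $\max_t|J_{t,t_{k+1}}G_k(y_{t_k})-g_i(x)|=\cO(\sqrt s)$, which proves the last assertion. The same lemma gives, with all coefficients evaluated at $x$,
\[
J_{v,t_{k+1}}G_k(y_{t_k})=G_k+\sum_l\Gamma_{il}(W^l_v-W^l_{t_{k+1}})+\sum_l\Gamma_{li}(W^l_{t_k}-W^l_u)+\cO(s).
\]
Let $\bar W_k=\frac12(W_{t_k}+W_{t_{k+1}})-W_u$. The right-hand side equals
\[
g_i+\sum_l\Gamma_{il}(W^l_v-W^l_u)-\sum_{l\ne i}B_{il}\Big(\bar W^l_k+\frac{\sqrt h}4\xi^l_k\mathbf 1_{(l,i)\in\cS}\Big)+\cO(s).
\]
The first two terms do not depend on $k$, and $\sum_k\sigma_k=0$. We obtain \eqref{eq:b1} with
\[
\eta^l_I=-\frac h{s^{3/2}}\sum_k\sigma_k\Big(\bar W^l_k+\frac{\sqrt h}4\xi^l_k\mathbf 1_{(l,i)\in\cS}\Big).
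\]
This Gaussian variable has bounded variance, and it is independent of $\phi_I$ if $l\ne j$. The $\xi_k$ are independent of $z_I$, so
\[
\E(\eta^j_Iz^j_I)=-\frac h{s^2}\sum_k\sigma_k\Big(t_k+\frac h2-u\Big)=\frac14 .
\]
Hence $\E(\phi_I\eta^j_I)=\frac14\E|z^j_I|=\frac14\sqrt{2/\pi}$, which is \eqref{eq:b2}.
\end{proof}

We now add up the blocks of a window. Let $x=\cO(1)$ be $\F_a$-measurable, and set
\[
H^{r'}_t=\frac1\nu\sum_{I\subset w}\phi_I\,\partial_I\cX_{a,t}(x),\qquad\varrho^{r'}=H^{r'}_b-\mu_{r'}\sqrt\tau\,B(x).
\]

\begin{lemma}\label{lem:window}
We have $\varrho^{r'}=\cO(\tau^2)$, and $\E(\zeta\varrho^{r'}\,|\,\F_a)=\cO(\tau^{5/2})$ for $\zeta\in\{\zeta^r_w,\zeta^{r+1}_w\}$. Moreover,
\[
\max_{t\in w}|H^{r'}_t|\le C(1+|x|)\tau^{3/2}+\cO(\tau^2).
\]
\end{lemma}
\begin{proof}
Let $y_t=\cX_{a,t}(x)$. For a block $I=[u,v]$ and $t\ge v$, we have $\partial_I\cX_{a,t}(x)=J_{t,v}\,(\partial_I\cX_{u,v})(y_u)$. By Lemma \ref{lem:flow}(ii),
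\[
J_{b,v}B_{il}(y_u)=B_{il}(x)+\Lambda_{I,l}+\cO(\tau),
\]
where $\Lambda_{I,l}=\cO(\sqrt\tau)$ is linear in the increments of $W$ on $w$, with coefficients depending only on $x$. Since $\sqrt s\le C\tau$, \eqref{eq:b1} gives $\nu H^{r'}_b=\Sigma_1+\Sigma_2+\cO(\tau^2)$, with
\[
\Sigma_1=s\sum_I\sum_{l\ne i}\phi_I\eta^l_IB_{il}(x),\qquad\Sigma_2=s\sum_I\sum_{l\ne i}\phi_I\eta^l_I\Lambda_{I,l}.
\]
The triangle inequality gives $\Sigma_2=\cO(\tau^{3/2})$. Given $\F_a$, the terms of $\Sigma_1$ coming from different blocks are i.i.d. By \eqref{eq:b2}, $\Sigma_1=\tau s^{-1/2}\mu_{r'}B(x)+\cO(\sqrt{s\tau})$. Using \eqref{eq:sizes}, we get
\[
\varrho^{r'}=\Big(\frac{\Sigma_1}\nu-\mu_{r'}\sqrt\tau B(x)\Big)+\frac{\Sigma_2}\nu+\cO(\tau^{5/2}),
\]
and the first two terms are $\cO(\tau^2)$.

Both terms are orthogonal to $\zeta$ conditionally on $\F_a$. Indeed, the first does not involve the increments of $W^i$ on $w$, while $\zeta$ is centered given $\F_a$ and the other components. For the second, change the sign of all increments of $W$ on $w$. Then $\phi_I$, $\xi_I$, $\eta^l_I$ and $\Lambda_{I,l}$ change sign. So $\zeta$ and $\nu$ are unchanged, while $\Sigma_2$ changes sign. This proves the assertions on $\varrho^{r'}$.

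It remains to bound $\nu H^{r'}_t$ uniformly in $t$. By Lemma \ref{lem:flow}(ii) and \eqref{eq:b1},
\[
\max_{v\le t\le b}\Big|\partial_I\cX_{a,t}(x)-s\sum_{l\ne i}B_{il}(x)\eta^l_I\Big|=\cO(s\sqrt\tau).
\]
The sum $s\sum_I\sum_l|\phi_I\eta^l_I|$ has mean at most $C\tau$ and fluctuations $\cO(\sqrt{s\tau})$. So the blocks that end at or before $t$ contribute at most $C(1+|x|)\tau+\cO(\tau^{3/2})$, uniformly in $t$.

Blocks that start at or after $t$ contribute nothing. A block can contain the grid time $t$ in its interior only if $r'\ge1$, and then $|\phi_I|\le1$. By the last assertion of Lemma \ref{lem:block} and \eqref{eq:max}, its contribution obeys the same bound, uniformly in $t$. We conclude by dividing by $\nu$ and using \eqref{eq:sizes}.
\end{proof}

\subsection{Error analysis of one stage}
Let $\hat W$ be the image of $W$ under the stage $(i,j,r)$.

\begin{lemma}\label{lem:rot}
Let $x=\cO(1)$ be $\F_a$-measurable. There is a variable $\rho_w$, $\eps$-negligible on $w$, such that
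\begin{equation}\label{eq:r1}
\cX_{a,b}(x;\hat W)+c_{r+1}\sqrt\tau\,\hat\zeta^{r+1}_wB(x)=\cX_{a,b}(x;W)+c_r\sqrt\tau\,\zeta^r_wB(x)+\rho_w .
\end{equation}
Moreover,
\begin{equation}\label{eq:r2}
\max_{t\in w}|\cX_{a,t}(x;\hat W)-\cX_{a,t}(x;W)|\le C\eps(1+|x|)\big(|\zeta^r_w|+|\zeta^{r+1}_w|\big)+\cO(\eps\sqrt\tau).
\end{equation}
\end{lemma}
\begin{proof}
Let $W(\theta)$ be the path obtained with the angle $\theta\in[0,\vartheta_r]$. By Lemma \ref{lem:law}, its increments on $w$ are Brownian and independent of $\F_a$, so Lemma \ref{lem:window} applies to it. The weights $\phi_I$ do not depend on $\theta$. Dropping the index $w$, we have $\frac d{d\theta}(\zeta^r,\zeta^{r+1})=(-\zeta^{r+1},\zeta^r)$, and therefore
\[
\frac d{d\theta}\cX_{a,t}(x;W(\theta))=\big(\zeta^rH^{r+1}_t-\zeta^{r+1}H^r_t\big)(W(\theta)).
\]
The length of $(\zeta^r,\zeta^{r+1})$ is constant in $\theta$. So \eqref{eq:r2} follows from Lemma \ref{lem:window} and $\vartheta_r\le Ch/\tau^2$.

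For $t=b$, integration gives
\[
\cX_{a,b}(x;\hat W)-\cX_{a,b}(x;W)=\sqrt\tau\,\big[\mu_r(\hat\zeta^r-\zeta^r)+\mu_{r+1}(\hat\zeta^{r+1}-\zeta^{r+1})\big]B(x)+\rho_w,
\]
where
\[
\rho_w=\int_0^{\vartheta_r}\big(\zeta^r\varrho^{r+1}-\zeta^{r+1}\varrho^r\big)(W(\theta))\,d\theta .
\]
By \eqref{eq:balance}, the square bracket equals $c_r\zeta^r-c_{r+1}\hat\zeta^{r+1}$. By Lemma \ref{lem:window}, $\rho_w=\cO(h)=\cO(\eps\sqrt\tau)$ and $\E(\rho_w|\F_a)=\cO(h\sqrt\tau)=\cO(\eps\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Fix $r<L$, and let $Y=Y^{(r)}(W)$ and $\hat Y=Y^{(r+1)}(\hat W)$. The filtrations of $W$ and $\hat W$ agree at the endpoints of the windows, by Lemma \ref{lem:law}. Put
\[
F_w(x)=\cX_{a,b}(x;W)+c_r\sqrt\tau\,\zeta^r_wB(x).
\]
By \eqref{eq:k1}, $Y_b-F_w(Y_a)$ is $\eps$-negligible. So is $\hat Y_b-F_w(\hat Y_a)$, by \eqref{eq:k1} for $\hat W$ followed by \eqref{eq:r1} at $x=\hat Y_a$. The variable $\zeta^r_w$ is centered and independent of $\F_a$, and $B$ is Lipschitz. Thanks to Lemma \ref{lem:flow}(i), we can thus apply Lemma \ref{lem:stab} to $\hat Y-Y$ at the endpoints of the windows, and obtain
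\[
\max_w|\hat Y_a-Y_a|=\cO(\eps).
\]

For $t\in w$, we pass from $\hat Y_t$ to $Y_t$ through $\cX_{a,t}(\hat Y_a;\hat W)$, $\cX_{a,t}(\hat Y_a;W)$ and $\cX_{a,t}(Y_a;W)$. The four differences are bounded by \eqref{eq:k2}, \eqref{eq:r2}, Lemma \ref{lem:flow}(i) and \eqref{eq:k2} again. Writing $\hat M_w$ for the variable $M_w$ attached to $\hat Y$, we get
\[
\max_{t\in w}|\hat Y_t-Y_t|\le|\hat Y_a-Y_a|+C\big(1+|Y_a|+|\hat Y_a|\big)\big(M_w+\hat M_w+\eps|\zeta^r_w|+\eps|\zeta^{r+1}_w|\big)+\cO(\eps\sqrt\tau).
\]
For a single window, the right-hand side is $\cO(\eps)$. Its maximum over the windows is $\cO(\eps\sqrt L)$, by Lemma \ref{lem:kicks}, the Gaussian maximal inequality and \eqref{eq:max}.

Next, \eqref{eq:rot} changes $W^i$ by two families of tent functions, with disjoint interiors of supports within each family. By \eqref{eq:sizes}, their heights are at most
\[
\vartheta_r\sqrt s\,\frac{|\phi_I|}\nu\big(|\zeta^r_w|+|\zeta^{r+1}_w|\big)\le C\eps\,\frac{|\phi_I|}{\nu\sqrt{s/\tau}}\big(|\zeta^r_w|+|\zeta^{r+1}_w|\big).
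\]
Hence $\sup_t|\hat W_t-W_t|=\cO(\eps L)$.

The input of each stage is a Brownian motion, so these three bounds hold for every stage of $\Phi^{ij}$. Since $\sum_r\eps_r\le Ch^{3/4}$, summing them over $r$ and using \eqref{eq:ends} completes the proof.
\end{proof}

\section{The lower bound}\label{sec:low}

We build a statistic of the grid values which nearly vanishes on $X^n$, recovers the sum of the omitted areas on $\tilde X$, and is stable under small perturbations of the path.

\begin{proof}[Proof of Theorem \ref{thm:low}]
\textbf{Step 1: the statistic.} Let $B_*$ be the bracket at $x_*$ given by (\textbf N). Let $\Pi(x)$ be the orthogonal projection onto the orthogonal complement of the range of $g(x)$. It is $\mathcal C^2$ near $x_*$, because the rank is constant there. Multiplying $\Pi(x)B_*$ by a cutoff function, we obtain a compactly supported $\mathcal C^2$ field $\alpha$ with $\alpha\cdot g_l\equiv0$ for all $l$. The Lipschitz function $\kappa=(\alpha\cdot B_{lm})_{l<m}$ does not vanish at $x_*$. Differentiating $\alpha\cdot g_m=0$ along $g_l$ gives
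\begin{equation}\label{eq:ann}
(\nabla\alpha\,g_l)\cdot g_m+\alpha\cdot\Gamma_{lm}=0 .
\end{equation}
Define
\[
\chi(x,y)=\tfrac12\big(\alpha(x)+\alpha(y)\big)\cdot(y-x)-h\,\alpha(x)\cdot f^\circ(x).
\]
For one step of $X^n$ or of $\tilde X$, we have $\frac12(\alpha(x)+\alpha(y))=\alpha(x)+\frac12\nabla\alpha(x)g(x)\Delta_kW+\cO(h)$. Insert \eqref{eq:scheme} and \eqref{eq:step} for $y-x$. The linear term vanishes, the drift cancels, and the terms in $\Delta_kW^l\Delta_kW^m$ cancel by \eqref{eq:ann}. What remains is
\begin{equation}\label{eq:chi}
\chi(X^n_{t_k},X^n_{t_{k+1}})=\cO(h^{3/2}),\qquad\chi(\tilde X_{t_k},\tilde X_{t_{k+1}})=\kappa(\tilde X_{t_k})\cdot A_k+\cO(h^{3/2}).
\end{equation}
Let $k_*=\lceil nt_*\rceil$, $N=\lfloor\sqrt n\rfloor$ and $K=\lfloor n^{1/4}\rfloor$. Starting from $k_*$, take $K$ consecutive groups $w$ of $N$ steps each. They lie in $[0,1]$ for large $n$. For a sequence $x=(x_k)$, set $S_w(x)=\sum_{k\in w}\chi(x_k,x_{k+1})$.

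\smallskip
\textbf{Step 2: its size.} By \eqref{eq:chi}, $S_w(X^n)=\cO(h)$. Put $\kappa_*=\kappa(\tilde X_{t_{k_*}})$ and $\Sigma_w=\sum_{k\in w}\kappa_*\cdot A_k$. On our groups, $\kappa(\tilde X_{t_k})-\kappa_*=\cO(n^{-1/8})$. Burkholder's inequality then gives $S_w(\tilde X)=\Sigma_w+\cO(n^{-7/8})$. By \eqref{eq:max},
\begin{equation}\label{eq:Sw}
\max_w|S_w(X^n)|+\max_w|S_w(\tilde X)-\Sigma_w|=\cO(n^{-13/16}).
\end{equation}
Since $\tilde X_{t_{k_*}}\to X_{t_*}$ in probability and $x_*$ is in the support of the limit, there is $c_0>0$ such that $\PP(|\kappa_*|\ge c_0)\ge c_0$ for large $n$.

The vectors $A_k/h$ are i.i.d.\ and centered, with a law that does not depend on $n$ and has all moments. Their covariance is $\sigma^2\Id$, where $\sigma^2=1/4$ for $X$ and $\sigma^2=1/8$ for $X^{2n}$. Condition on $\F_{t_{k_*}}$, on the event $|\kappa_*|\ge c_0$. The variables $\Sigma_w/(\sigma|\kappa_*|h\sqrt N)$ are then independent. By the Berry--Esseen theorem, their distribution functions are within $Cn^{-1/4}$ of the standard Gaussian one. For large $n$, each of them therefore exceeds $\frac12\sqrt{\log n}$ with probability at least $n^{-1/6}$. As $Kn^{-1/6}\to\infty$, we deduce from \eqref{eq:Sw} that there is $c_1>0$ such that, under every coupling and for large $n$,
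\begin{equation}\label{eq:big}
\PP\Big(\max_w|S_w(\tilde X)-S_w(X^n)|\ge c_1n^{-3/4}\sqrt{\log n}\Big)\ge c_1,\qquad\E|S_w(\tilde X)-S_w(X^n)|\ge c_1n^{-3/4}.
\end{equation}

\smallskip
\textbf{Step 3: its stability.} Let $x$ and $y$ be two sequences, with increments $\Delta_kx$ and $\Delta_ky$. Put $d_k=|x_k-y_k|$ and $\bar\alpha_k(x)=\frac12(\alpha(x_k)+\alpha(x_{k+1}))$, and write
\[
\bar\alpha_k(x)\cdot\Delta_kx-\bar\alpha_k(y)\cdot\Delta_ky=\big(\bar\alpha_k(x)-\bar\alpha_k(y)\big)\cdot\Delta_ky+\bar\alpha_k(x)\cdot\Delta_k(x-y).
\]
We sum the last term by parts. The functions $\alpha$ and $\alpha\cdot f^\circ$ are bounded and Lipschitz, so for $w=\{k',\dots,k''-1\}$,
\begin{equation}\label{eq:lip}
|S_w(x)-S_w(y)|\le C(d_{k'}+d_{k''})+C\sum_{k\in w}(d_k+d_{k+1})\big(|\Delta_kx|+|\Delta_ky|+h\big).
\end{equation}
Take for $x$ and $y$ the grid values of $\tilde X$ and $X^n$. Their increments are $\cO(\sqrt h)$ and $N\sqrt h\le1$. By the Cauchy--Schwarz inequality, the right-hand side of \eqref{eq:lip} has expectation at most $C\max_k\|d_k\|_2$. With \eqref{eq:big}, this proves the second bound of the theorem.

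For the first bound, let $V(Y)=\max_w\sum_{k\in w}|\Delta_kY|$. The sum $\sum_{k\in w}|\Delta_kW|$ has bounded mean and fluctuations $\cO(n^{-1/4})$. By \eqref{eq:inside} and \eqref{eq:max}, $V(\tilde X)$ and $V(X^n)$ are therefore $\cO(1)$. This statement involves only the two marginal laws. So there is a constant $R$, independent of the coupling, such that $\PP(V(\tilde X)+V(X^n)>R)\le c_1/2$. Outside this event, \eqref{eq:lip} gives
\[
\max_w|S_w(\tilde X)-S_w(X^n)|\le C(1+R)\max_kd_k,
\]
and we conclude by \eqref{eq:big}.
\end{proof}

\appendix
\section{Proofs of the standard results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $e_k=\|\max_{l\le k}|E_l|\|_p$. Split each increment into its conditional mean and a martingale difference. The inequalities of Burkholder and Minkowski give
\[
e_k\le C\delta\sum_{l<k}(e_l+\eps)+C\Big(\delta\sum_{l<k}(e_l+\eps)^2\Big)^{1/2}.
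\]
Since $K\delta\le2$, it follows that $e_k^2\le C\delta\sum_{l<k}(e_l^2+\eps^2)$, and Gronwall's lemma gives the bound. The conditional mean of a sum of negligible variables is bounded by the tower property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
One step of \eqref{eq:S} adds $hf(y)+\sqrt h\,g(y)z_k+hQ_k(y)$ to $y$. Here $Q_k(y)$ is a combination of the $\Gamma_{lm}(y)$ whose coefficients are centered quadratic polynomials in $(z_k,\xi_k)$. The functions $f$, $g$ and $\Gamma$ are Lipschitz. So Lemma \ref{lem:stab}, with $\eps=1+|x|$ or $\eps=|x-x'|$, gives the maximal bounds in (i). The bounds on the means follow because only $hf$ contributes to the conditional mean of a step.

The Jacobian satisfies
\[
J_{t_{k+1},u}-J_{t_k,u}=\Big(h\nabla f+\sum_l\nabla g_l\,\Delta_kW^l+h\nabla Q_k\Big)(y_{t_k})\,J_{t_k,u},
\]
and all derivatives appearing here are bounded. Lemma \ref{lem:stab} gives $\max_t|J_{t,u}-\Id|=\cO(\sqrt\delta)$. In the recursions for $y$ and $J$, the terms with a factor $h$ add up to $\cO(\delta)$. Replacing $g(y_{t_k})$ by $g(x)$, and $\nabla g_l(y_{t_k})J_{t_k,u}$ by $\nabla g_l(x)$, changes the martingale terms by $\cO(\delta)$, by Burkholder's inequality. This proves the expansion of $J_{b,u}$ and shows that $y_u=x+g(x)(W_u-W_a)+\cO(\delta)$. Taylor's formula then gives the expansion of $\psi(y_u)$.
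\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Write $x=\tilde X_{t_k}$. For $\tilde X=X$, the remainder is
\[
\rho_k=\int_{t_k}^{t_{k+1}}\!\big(f(X_t)-f(x)\big)dt+\sum_m\int_{t_k}^{t_{k+1}}\!\Big(g_m(X_t)-g_m(x)-\sum_l\Gamma_{lm}(x)(W^l_t-W^l_{t_k})\Big)dW^m_t .
\]
The integrands are $\cO(\sqrt h)$ and $\cO(h)$ respectively. The first has conditional mean $\cO(h)$ by It\^o's formula. So $\rho_k$ is $h$-negligible.

For $\tilde X=X^{2n}$, let $\delta_1,\delta_2=\frac{\sqrt h}2(z_k\pm\xi_k)$ be the two half increments, and let $x_1=\Psi_{h/2}(x,\delta_1)$. In $\Psi_{h/2}(x_1,\delta_2)$, replace $f(x_1)$ by $f(x)$, $\Gamma(x_1)$ by $\Gamma(x)$, and $g_m(x_1)$ by $g_m(x)+\sum_l\Gamma_{lm}(x)\delta_1^l$. Each of the three errors is $\cO(h^{3/2})$. The first has conditional mean $\cO(h^2)$ and the other two are conditionally centered. The resulting expression is
\[
\Psi_h(x,\delta_1+\delta_2)+\frac12\sum_{l,m}\Gamma_{lm}(x)\big(\delta^l_1\delta^m_2-\delta^l_2\delta^m_1\big).
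\]
Since $\delta^l_1\delta^m_2-\delta^l_2\delta^m_1=\frac h2(\xi^l_kz^m_k-\xi^m_kz^l_k)$, this is \eqref{eq:step}.

Finally, \eqref{eq:inside} follows from the Burkholder--Davis--Gundy inequality, because in all three cases the drift is $\cO(1)$ and the coefficient of $dW$ varies by $\cO(\sqrt h)$ over one step.
\end{proof}

\end{document}
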